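\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sc}{\mathbb{S}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Ho}{\mathcal{O}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\Sh}{\mathbf{Sh}}
\newcommand{\h}{\mathbf{H}}
\newcommand{\II}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}

\newtheorem{defi}{Definition}
\newtheorem{lemma}[defi]{Lemma}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{theo}[defi]{Theorem}
\newtheorem{cor}[defi]{Corollary}
\newenvironment{proof}{\par\noindent{\bf Proof.}}{\hfill$\Box$\par\medskip}

\begin{document}

\begin{center}
{\Large\bf Birkhoff factorization, M\"obius invariance\\[1mm] and a canonical rough path}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

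\begin{quote}\footnotesize
Let $\alpha<1/2$, with $1/\alpha$ not an integer. We prove that there is exactly one continuous way of lifting $\alpha$-H\"older loops to rough paths which commutes with affine maps of space and M\"obius maps of time, and for which integrals against a holomorphic function are holomorphic. The L\'evy area is determined without the last condition. The lift comes from a Birkhoff factorization in the group of characters of the shuffle algebra, and is a finite sum of absolutely convergent Cauchy integrals, with no cut-off and no free parameter. The same formula lifts H\"older paths on the line, in particular fractional Brownian motion. Applied to any commutative graded connected Hopf algebra of finite type, it gives canonical linear coordinates on the space of all closed rough paths.
\end{quote}

\noindent{\bf Keywords:} rough paths, shuffle algebra, Birkhoff factorization, M\"obius group, L\'evy area, fractional Brownian motion.

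\smallskip
\noindent{\bf Mathematics Subject Classification (2020):} 60L20, 60L70, 16T05, 30E25, 60G22.

\tableofcontents

\section*{Introduction}

Let $\Gamma_1,\Gamma_2$ be two $\alpha$-H\"older functions on the unit circle, with $\alpha<1/2$, and let us try to give a meaning to $\int\Gamma_2\,d\Gamma_1$. For $\Gamma_1=z^k$ and $\Gamma_2=z^l$, the usual primitive is $\frac{k}{k+l}z^{k+l}$. When $k$ and $l$ have the same sign the coefficient is bounded, and indeed holomorphic H\"older functions can be integrated against each other by pushing the contour into the disc. When the signs are opposite, the denominator may be small and the coefficient has to be changed. Consider the rule
\begin{equation}\label{rule}
\int z^l\,d(z^k)\quad\leadsto\quad
\begin{cases}
\frac{k}{k+l}\,z^{k+l}&\text{if }kl>0,\\
z^{k+l}&\text{if }kl<0\text{ and }|k|>|l|,\\
0&\text{if }kl<0\text{ and }|k|\le|l|.
\end{cases}
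\end{equation}
It looks like one regularization among many. We shall see that it is forced by symmetry, and that it has a canonical extension to iterated integrals of every order.

\medskip
The question comes from the theory of rough paths \cite{Lyons}. To solve a differential equation driven by an $\alpha$-H\"older path $\Gamma$ in $\R^d$, one needs substitutes $J^{ts}(a_1\ldots a_n)$, $n\le N=\lfloor1/\alpha\rfloor$, for the iterated integrals
\begin{equation}\label{iter}
\int_s^td\Gamma_{a_1}(x_1)\int_s^{x_1}d\Gamma_{a_2}(x_2)\ldots\int_s^{x_{n-1}}d\Gamma_{a_n}(x_n).
\end{equation}
Lyons and Victoir \cite{LV} proved that such substitutes exist when $1/\alpha$ is not an integer. Unterberger constructed them by Fourier normal ordering, using a cut-off in frequency space \cite{U10} or a renormalization scheme \cite{U13}. Foissy and Unterberger \cite{FU} explained this algorithm by a Hopf algebra isomorphism between heap-ordered forests and permutations. Their analysis shows that the algebraic constraints leave an essentially arbitrary function on trees to be chosen, and they ask for a regularization which is not arbitrary and gives a H\"older-continuous rough path.

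Later constructions for general paths are dyadic \cite{TZ,BZ}, or minimize a chosen norm \cite{LPT}. That of Broux and Zambotti \cite{BZ} is continuous in the path, and \cite{TZ,BZ} parametrize all rough paths by H\"older functions. All of them depend on choices. The most obvious selection principle, locality in time, is not available: Chevyrev and Ferrucci \cite{CF} proved that there is no local homogeneous lift for $\alpha\le1/2$, and there is no local lift even almost surely for fractional Brownian motion with Hurst index $H\le1/4$ \cite{CF,Han}. For this process there are adapted lifts \cite{NT}, which Xu \cite{Xu} has made stationary and self-similar. Xu also shows that these properties do not determine the lift when $1/H$ is not an integer.

\medskip
The aim of this text is to show that a canonical lift nevertheless exists. We take the circle as time set and consider four requirements on a lift, stated precisely in subsection \ref{ssaxioms}:
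\begin{itemize}
\item[(A)] it commutes with affine maps $\R^d\to\R^e$;
\item[(M)] it commutes with M\"obius changes of time;
\item[(C)] it is continuous for uniform convergence with bounded H\"older norm;
\item[(H)] an integral against a holomorphic function is holomorphic.
\end{itemize}
Condition (H) plays the part that the martingale property plays for It\^o's integral. In Fourier terms it is a normal ordering rule: the frequency of an integral has the sign of the frequency of the integrator. Our main result (Theorem \ref{main}) is the following.

\begin{quote}\em
For every $\alpha<1/2$ such that $1/\alpha$ is not an integer, exactly one lift of $\alpha$-H\"older loops to $\alpha$-H\"older rough paths satisfies {\rm (A), (M), (C), (H)}. The first three conditions already force the rule \eqref{rule}, hence the whole lift when $\alpha>1/3$.
\end{quote}

Condition (H) cannot be removed when $\alpha<1/3$, and the M\"obius group cannot be replaced by a larger group of orientation-preserving diffeomorphisms (subsection \ref{ssopt}). To our knowledge, no lift of general H\"older paths below the Young threshold had been characterized by its symmetries, and no M\"obius-equivariant one was known.

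The lift is explicit. Split $\Gamma=\Gamma_++\Gamma_-$ into positive and negative frequencies, and let $K_\pm^{ts}$ be the series of the iterated contour integrals of $\Gamma_\pm$ from $s$ to $t$, without constant term. Put
\begin{equation}\label{diamond}
(U\diamond V)^{ts}=\oint U^{tu}\,V^{us}\,\omega_{ts}(u),\qquad
\omega_{ts}(u)=\frac1{2\pi\II}\,\frac{(t-s)\,du}{(t-u)(u-s)}.
\end{equation}
Then (Theorem \ref{formula})
$$J=1+K_++K_-+K_+\diamond K_--K_-\diamond K_+-K_+\diamond(K_-\diamond K_+)-K_-\diamond(K_+\diamond K_-)-\cdots,$$
a finite sum in each degree. The Chen and shuffle relations come from a Birkhoff factorization, and the H\"older estimates are read off the formula.

Section 1 contains reminders. The lift is constructed in section 2, for branched and Banach-valued rough paths as well, and is shown to give linear coordinates on the set of all closed rough paths. Uniqueness is proved in section 3. The final section transfers the formula to the real line and to fractional Brownian motion.

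Several ingredients are borrowed. Defining iterated integrals of holomorphic paths by contour deformation is due to Unterberger and Tindel \cite{U09,TU}; the mixed integrals of $\Gamma_+$ and $\Gamma_-$ were the obstacle in that approach. Birkhoff factorization of loops of characters is due to Connes and Kreimer \cite{CK}; their loop variable is a regularization parameter, whereas here it is time. Turning a Riemann--Hilbert problem into a weakly singular integral equation goes back to Plemelj, see \cite{Mu}. After division by $t-s$, the product \eqref{diamond} is, up to a constant, the composition of kernels in Connes' quantized calculus \cite{Connes}. The use of (M) as a selection principle is modelled on the conformally natural extension of Douady and Earle \cite{DE}.

\medskip
{\bf Remark.} By \cite{CF}, the lift cannot be local, and it is not adapted either. On smooth real loops it differs in general from \eqref{iter}. So does every continuous lift, since $p^{-1/2}(\cos px,\sin px)$ tends to $0$ in $C^\alpha$ and encloses a constant area.

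\section{Characters and Cauchy integrals}

\subsection{Groups of characters and rough paths}

We fix an integer $N\ge1$ and $\alpha>0$ such that $N\alpha<1$. Let $\A=\A_0\oplus\cdots\oplus\A_N$ be a graded complex Banach algebra with $\A_0=\C1$, products of degree $>N$ being zero. Let $\g=\g_1\oplus\cdots\oplus\g_N$ be a closed graded Lie subalgebra, and $G=\exp\g$. Exponential, logarithm and inversion in $G$ are polynomial maps, and $G$ is a closed group by the Baker--Campbell--Hausdorff formula. We write $x_k$ for the component of degree $k$ of $x\in\A$. Comparing logarithms gives:
\begin{equation}\label{lowest}
\text{if $x,y\in G$ agree in degrees $<k$, then $x_k-y_k\in\g_k$.}
\end{equation}

For example, let $\A$ be the truncated graded dual of a commutative graded connected Hopf algebra with finite-dimensional components, and $\g$ the Lie algebra of infinitesimal characters. Then $G$ is the group of truncated characters. For the shuffle algebra $\Sh^d$, which is our main case, $\A$ is the truncated tensor algebra on $e_1,\ldots,e_d$, and $x(a_1\ldots a_n)$ is the coefficient of $e_{a_1}\cdots e_{a_n}$ in $x$. An element with constant term $1$ belongs to $G$ if and only if it satisfies the shuffle relations
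$$x(v)\,x(w)=\sum_{w'\in Sh(v,w)}x(w'),\qquad|v|+|w|\le N.$$
We identify a path $\Gamma$ in $\C^d$ with $\sum_a\Gamma_ae_a\in\g_1$. Other examples are given by the Connes--Kreimer algebra $\h^d$ of decorated rooted trees, and by the projective tensor algebra of a Banach space $V$, with $\g$ the closed Lie algebra generated by $V$.

\medskip
{\bf Notations.} $\Sc$ is the unit circle, oriented counterclockwise. For a function $U$ of two times we put $\|U\|_\gamma=\sup_{t\ne s}|U^{ts}|/|t-s|^\gamma$. For a function $f$ of one time, $\|f\|_\gamma$ is the same quantity for $f(t)-f(s)$.

\begin{defi}
A closed rough path is a family $(J^{ts})_{t,s\in\Sc}$ of elements of $G$ such that $J^{ts}=J^{tu}J^{us}$ (Chen relation) and $\|J_k\|_{k\alpha}<\infty$ for $1\le k\le N$. A rough path on $\R$ is defined in the same way, the bounds being required on bounded intervals. It lies over $\Gamma$ if $J_1^{ts}=\Gamma(t)-\Gamma(s)$.
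\end{defi}

For $N=\lfloor1/\alpha\rfloor$ one gets the weakly geometric rough paths from $\Sh^d$, and the branched rough paths of \cite{Gu} from $\h^d$. As in \eqref{iter} and \cite{FU}, the first letter of a word is the outermost integrator.

\subsection{Reminders on Cauchy integrals}

Let $D_+=\{|z|<1\}$ and $D_-=\{|z|>1\}\cup\{\infty\}$. Let $\Ho_\pm$ be the set of functions on $\Sc$, with values in a Banach space, which have a continuous extension to $\overline{D_\pm}$, holomorphic in $D_\pm$. A function in $\Ho_+\cap\Ho_-$ is constant, as its Fourier coefficients show.

We use two classical facts, for $0<\gamma<1$; see \cite[Ch.~5]{Duren} and \cite{Mu}. Their proofs do not depend on the target space.
\begin{itemize}
\item (Hardy--Littlewood) If $f$ is holomorphic in $D_+$ and $|f'(z)|\le M(1-|z|)^{\gamma-1}$, then $f$ extends to a $\gamma$-H\"older function on $\overline{D_+}$, with constant at most $C_\gamma M$.
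\item (Plemelj--Privalov) Any $f\in C^\gamma(\Sc)$ is a sum $f_++f_-$ with $f_\pm\in\Ho_\pm\cap C^\gamma$, unique up to constants. One may take $f_+(z)=\frac1{2\pi\II}\oint\frac{f(u)\,du}{u-z}$, and
\begin{equation}\label{deriv}
|f_+'(z)|\le C_\gamma\|f\|_\gamma(1-|z|)^{\gamma-1}.
\end{equation}
\end{itemize}
The bound \eqref{deriv} comes from $f_+'(z)=\frac1{2\pi\II}\oint(f(u)-f(z/|z|))(u-z)^{-2}du$. The change of variable $z\mapsto1/z$ gives the corresponding statements in $D_-$.

\begin{lemma}\label{cauchy}
Let $s\ne t$ be points of $\Sc$.
\begin{enumerate}
\item If $f$ is H\"older and $f(s)=f(t)=0$, then $\oint f\,\omega_{ts}=f_+(s)-f_+(t)=f_-(t)-f_-(s)$.
\item If $a,b>0$ and $a+b<1$, then $\oint|t-u|^a|u-s|^b\,|\omega_{ts}(u)|\le C_{a,b}|t-s|^{a+b}$. The same holds with $\R$ in place of $\Sc$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. For $0\le r<1$ we have $|u-s|\le2|u-rs|$. As $f(s)=0$, dominated convergence gives $f_+(s)=\lim_{r\to1}f_+(rs)=\frac1{2\pi\II}\oint\frac{f(u)\,du}{u-s}$, and likewise at $t$. Now
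$$\omega_{ts}=\frac1{2\pi\II}\Big(\frac{du}{u-s}-\frac{du}{u-t}\Big),$$
and $f_-=-f_+$ at $s$ and $t$.

2. Put $\delta=|t-s|$. The integrand is $\frac\delta{2\pi}|t-u|^{a-1}|u-s|^{b-1}|du|$. One of the two distances is always at least $\delta/2$, so the region $|u-s|\le2\delta$ contributes $O(\delta^{a+b})$. Elsewhere the two distances are comparable, and the contribution is at most $C\delta\int_{2\delta}^\infty r^{a+b-2}dr=O(\delta^{a+b})$.
\end{proof}

The form $\omega_{ts}$ is determined on the Riemann sphere by its two simple poles and their residues. Hence $m^*\omega_{m(t)m(s)}=\omega_{ts}$ for every M\"obius map $m$.

\section{From holomorphic iterated integrals to rough paths}

It costs nothing to allow data of higher degree. Let $\E^\alpha$ be the Banach space of functions
$$\Phi=\Phi_1+\cdots+\Phi_N,\qquad\Phi_k\in C^{k\alpha}(\Sc,\g_k),$$
modulo constants, and put $[\Phi]=\max_k\|\Phi_k\|_{k\alpha}^{1/k}$. The lift of a loop $\Gamma$ will correspond to $\Phi=\Phi_1=\Gamma$.

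\subsection{Holomorphic iterated integrals}

For $\Phi\in\E^\alpha$, let $g_\pm:D_\pm\to G$ be a holomorphic solution of
\begin{equation}\label{ode}
dg_\pm=d\Phi_\pm\;g_\pm .
\end{equation}
One solution is the finite series of iterated integrals of $d\Phi_\pm$ from a base point. It takes its values in $G$ because its logarithm is a finite sum of integrals of Lie brackets \cite{Chen}. The other $G$-valued solutions differ from it by a constant right factor.

\begin{lemma}\label{holo}
The functions $g_\pm$ have H\"older extensions to $\overline{D_\pm}$. For $t,s\in\Sc$, put
$$K_\pm^{ts}=g_\pm(t)\,g_\pm(s)^{-1}-1.$$
Then $(K_\pm)_k$ is a sum, over $j_1+\cdots+j_r=k$, of multilinear expressions in $\Phi_{j_1},\ldots,\Phi_{j_r}$, whose norms $\|\cdot\|_{k\alpha}$ are at most $C\prod_i\|\Phi_{j_i}\|_{j_i\alpha}$. The constant depends only on $\alpha$ and $N$.
\end{lemma}

\begin{proof}
It is enough to treat $g_+$. We have $(g_+)_k'=\sum_{j=1}^k\Phi_{j,+}'\,(g_+)_{k-j}$. By \eqref{deriv} and induction on $k$, this is $O((1-|z|)^{\alpha-1})$, so $(g_+)_k$ is H\"older on $\overline{D_+}$.

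Let $\delta=|t-s|/2$. Join $s$ to $t$ by the contour $c$ made of the segment $[s,(1-\delta)s]$, a shortest arc of the circle $|z|=1-\delta$, and the segment $[(1-\delta)t,t]$. By \eqref{deriv},
$$\int_c|d\Phi_{j,+}|\le C\|\Phi_j\|_{j\alpha}\Big(\int_0^\delta r^{j\alpha-1}dr+\delta\cdot\delta^{j\alpha-1}\Big)\le C'\|\Phi_j\|_{j\alpha}\,\delta^{j\alpha}.$$
Solving \eqref{ode} along $c$ expresses $(K_+^{ts})_k$ as the sum of the iterated integrals of $d\Phi_{j_1,+},\ldots,d\Phi_{j_r,+}$ along $c$. Each of them is bounded by $\prod_i\int_c|d\Phi_{j_i,+}|$.
\end{proof}

\subsection{Construction of the lift}

We now have rough paths $1+K_+$ and $1+K_-$ over the two halves of the path. They are glued together by solving a Riemann--Hilbert problem.

\begin{prop}\label{RH}
There is a H\"older function $g:\Sc\to G$, unique up to a constant right factor, such that
\begin{equation}\label{glue}
g=g_+h_-=g_-h_+\qquad\text{with }h_-\in\Ho_-,\ h_+\in\Ho_+ .
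\end{equation}
This condition does not depend on the choice of the solutions $g_\pm$.
\end{prop}

\begin{proof}
We factorize $g_-^{-1}g_+$ degree by degree, as in \cite{CK}. Suppose that $g_-^{-1}g_+=h_+\,r\,h_-^{-1}$, where $h_\pm\in\Ho_\pm$ and $r$ are H\"older and $G$-valued, and $r=1$ in degrees $<k$. For $k=1$ this holds with $h_\pm=1$. By \eqref{lowest}, $r_k$ takes its values in $\g_k$, so $r_k=r_{k,+}+r_{k,-}$ with $\g_k$-valued H\"older functions $r_{k,\pm}\in\Ho_\pm$. Replace $h_+$ by $h_+\exp(r_{k,+})$ and $h_-$ by $h_-\exp(-r_{k,-})$. Then $r$ is replaced by $\exp(-r_{k,+})\,r\exp(-r_{k,-})$, which equals $1$ in degrees $\le k$. After $N$ steps, $g_-^{-1}g_+=h_+h_-^{-1}$, and we put $g=g_+h_-$.

If $\tilde g$ is another solution, then $g^{-1}\tilde g=h_-^{-1}\tilde h_-=h_+^{-1}\tilde h_+$ belongs to $\Ho_-\cap\Ho_+$, so it is constant. Finally, a constant right factor in $g_\pm$ is absorbed by $h_\mp$.
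\end{proof}

\begin{defi}
The conformal lift of $\Phi\in\E^\alpha$ is $J_\Phi^{ts}=g(t)\,g(s)^{-1}$.
\end{defi}

By construction, $J_\Phi^{ts}\in G$ and the Chen relation holds. The exponent $\alpha$ does not enter the definition.

For example, let $\Phi=\Gamma$, in the shuffle case. We may choose the constants so that $(g_\pm)_1=\Gamma_\pm$ and $g_1=\Gamma$; then $(h_\pm)_1=\Gamma_\pm$. In degree $2$, the first equality in \eqref{glue} gives the $+$ part of $g_2$, and the second one gives its $-$ part. So, up to a constant, $g(12)$ is
$$I(\Gamma_1,\Gamma_2)=\int\Gamma_{2,+}\,d\Gamma_{1,+}+\int\Gamma_{2,-}\,d\Gamma_{1,-}+(\Gamma_{1,+}\Gamma_{2,-})_++(\Gamma_{1,-}\Gamma_{2,+})_-\,,$$
which is the rule \eqref{rule}, and
\begin{equation}\label{level2}
J_\Gamma^{ts}(12)=I(\Gamma_1,\Gamma_2)(t)-I(\Gamma_1,\Gamma_2)(s)-(\Gamma_1(t)-\Gamma_1(s))\,\Gamma_2(s).
\end{equation}
For $\Gamma=(z,z^{-1})$ this gives $J^{ts}_\Gamma(12)=1-t/s$ and $J^{ts}_\Gamma(21)=1-s/t$. Their sum is $(t-s)(t^{-1}-s^{-1})$, as the shuffle relation requires.

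\subsection{Closed formula and H\"older estimates}

So far we only know that $g$ is H\"older. The gain of regularity with the degree comes from the following formula.

\begin{theo}\label{formula}
For $t\ne s$,
\begin{equation}\label{closed}
J_\Phi^{ts}=1+\sum_{m=1}^N\ \sum_{\eps_1,\ldots,\eps_m}\eps_1\cdots\eps_{m-1}\,
\Big(K_{\eps_1}\diamond\big(K_{\eps_2}\diamond(\cdots\diamond K_{\eps_m})\big)\Big)^{ts},
\end{equation}
where the inner sum runs over the two alternating sequences of signs. All integrals converge absolutely. The family $J_\Phi$ is a closed rough path over $\Phi_1$, and
$$|(J_\Phi^{ts})_k|\le C_{\alpha,N}\,[\Phi]^k\,|t-s|^{k\alpha},\qquad1\le k\le N.$$
More precisely,
\begin{equation}\label{triang}
(J_\Phi^{ts})_k=\Phi_k(t)-\Phi_k(s)+Q_k^{ts}(\Phi_1,\ldots,\Phi_{k-1}),
\end{equation}
where $Q_k$ is a finite sum of multilinear expressions which are bounded for the norm $\|\cdot\|_{k\alpha}$.
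\end{theo}

\begin{proof}
Fix $s$, and choose the constants so that $g(s)=g_\pm(s)=1$. Then $h_\pm(s)=1$ and $J_\Phi^{us}=g(u)$. There is a unique decomposition
$$J_\Phi^{us}=1+U_+^{us}+U_-^{us}$$
such that $u\mapsto U_\pm^{us}$ belongs to $\Ho_\pm$ and vanishes at $u=s$. These functions are H\"older. We claim that
\begin{equation}\label{integral}
U_\eps=K_\eps+\eps\,K_\eps\diamond U_{-\eps},\qquad\eps=\pm.
\end{equation}
Fix $t\ne s$ and put $F(u)=K_\eps^{tu}\,U_{-\eps}^{us}$. This function is H\"older and vanishes at $s$ and $t$. Using $U_{-\eps}^{us}=g(u)-1-U_\eps^{us}$ and $g_\eps^{-1}g=h_{-\eps}$, we get
$$F(u)=\big[g_\eps(t)h_{-\eps}(u)-U_{-\eps}^{us}\big]-g_\eps(t)\,g_\eps(u)^{-1}(1+U_\eps^{us}).$$
As a function of $u$, the bracket belongs to $\Ho_{-\eps}$ and the last term to $\Ho_\eps$. So we may take the bracket as $F_{-\eps}$, and Lemma \ref{cauchy}.1 gives
$$\eps\oint F\,\omega_{ts}=F_{-\eps}(t)-F_{-\eps}(s)=g(t)-U_{-\eps}^{ts}-g_\eps(t)=U_\eps^{ts}-K_\eps^{ts}.$$
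This is \eqref{integral}.

By Lemma \ref{cauchy}.2, for $j,l\ge1$ and $j+l\le N$,
\begin{equation}\label{product}
\|U\diamond V\|_{(j+l)\alpha}\le C\,\|U\|_{j\alpha}\|V\|_{l\alpha},
\end{equation}
with an absolutely convergent integral, because $(j+l)\alpha<1$. As $K_\pm$ has no term of degree $0$, the iteration of \eqref{integral} stops after $N$ steps and gives \eqref{closed}. The bounds follow from \eqref{product} and Lemma \ref{holo}. In degree $k$, the function $\Phi_k$ occurs only in the terms $m=1$, through the increments of $\Phi_{k,+}$ and $\Phi_{k,-}$. This gives \eqref{triang}.
\end{proof}

\subsection{Symmetries}

\begin{prop}\label{sym}
\begin{enumerate}
\item Let $\psi:\A\to\A'$ be a continuous morphism of unital graded algebras, linear or antilinear, with $\psi(\g)\subset\g'$. Then $J_{\psi(\Phi)}=\psi(J_\Phi)$.
\item Let $b:\Sc\to\Sc$ be a non-constant finite Blaschke product, or the conjugate of one. Then $J_{\Phi\circ b}^{ts}=J_\Phi^{b(t)b(s)}$. This applies in particular to M\"obius maps of the circle.
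\item If $\Phi\in\Ho_+$, then $J_\Phi=1+K_+$ is given by the usual contour integrals.
\item In the shuffle case, let $\Gamma\in C^\alpha(\Sc,\C^d)$ and $\Gamma_a\in\Ho_+$. Then $t\mapsto J_\Gamma^{ts}(aw)$ belongs to $\Ho_+$, for all $s$ and all words $w$ of length $<N$.
\end{enumerate}
\end{prop}

\begin{proof}
1 and 2. Applying a linear $\psi$, or composing with a Blaschke product, preserves $\Ho_+$ and $\Ho_-$, products and the equations \eqref{ode}. So it preserves \eqref{glue}. In the two other cases $\Ho_+$ and $\Ho_-$ are exchanged: the holomorphic extensions are $z\mapsto\psi(f(1/\bar z))$, respectively $f\circ(1/B)$ if $b=\bar B$. The conditions \eqref{ode} and \eqref{glue} are symmetric under this exchange. In all cases we conclude by the uniqueness in Proposition \ref{RH}.

3. Take $g_-=h_-=1$ and $g=h_+=g_+$.

4. Normalize at $s$ as in the preceding proof. As $\Gamma_{a,-}$ is constant, \eqref{ode} shows that $g_-$ vanishes on every word beginning with $a$. Hence $J_\Gamma^{ts}(aw)=(g_-(t)h_+(t))(aw)=h_+(t)(aw)$.
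\end{proof}

For example, taking for $\psi$ the complex conjugation shows that real loops have real lifts. Taking the transpose of the Hopf algebra morphism $\theta^d:\h^d\to\Sh^d$ of \cite{FU} shows that the tree-indexed conformal lift of $\Gamma$ is $J_\Gamma\circ\theta^d$.

\subsection{Description of all closed rough paths}

Fourier normal ordering produces all formal rough paths \cite{FU}. Here is a counterpart with H\"older bounds. The triangular argument is the one used for the dyadic coordinates of \cite{TZ,BZ}. The new point is that the present coordinates have the symmetries of Proposition \ref{sym}.

\begin{theo}\label{param}
The map $\Phi\mapsto J_\Phi$ is a bijection from $\E^\alpha$ onto the set of closed rough paths. It is Lipschitz on bounded sets, and so is its inverse, for the distance $\sum_k\|J_k-J'_k\|_{k\alpha}$.
\end{theo}

\begin{proof}
Injectivity and both Lipschitz bounds follow from \eqref{triang} by induction on $k$. Let $J$ be a closed rough path, and suppose that $J'=J_{\Phi_1+\cdots+\Phi_{k-1}}$ agrees with $J$ in degrees $<k$. Then $\Delta=J_k-J_k'$ takes its values in $\g_k$ by \eqref{lowest}. It satisfies $\Delta^{ts}=\Delta^{tu}+\Delta^{us}$ by the Chen relation, and $\|\Delta\|_{k\alpha}<\infty$. So it is the increment of some $\Phi_k\in C^{k\alpha}(\Sc,\g_k)$. By \eqref{triang}, $J_{\Phi_1+\cdots+\Phi_k}$ agrees with $J$ in degrees $\le k$.
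\end{proof}

For example, two closed rough paths $J_\Phi$ and $J_\Psi$ on disjoint alphabets have a canonical joint lift, $J_{\Phi+\Psi}$. It restricts to both of them by Proposition \ref{sym}.1.

\section{Uniqueness of the conformal lift}

In this section $\alpha<1/2$, the number $1/\alpha$ is not an integer, $N=\lfloor1/\alpha\rfloor$, and the Hopf algebra is $\Sh^d$.

\subsection{The axioms}\label{ssaxioms}

We do not assume that the lift of a loop is closed, since the usual L\'evy area is not. So we use the angle $x\in\R$ as time, with $z=e^{\II x}$.

\begin{defi}
A lift $L$ associates to every $d\ge1$ and every $\Gamma\in C^\alpha(\Sc,\R^d)$ a real rough path $(L_\Gamma^{yx})_{y,x\in\R}$ over $x\mapsto\Gamma(e^{\II x})$. We consider the following conditions.
\begin{itemize}
\item[\rm(A)] $(L_{P\Gamma+c})_k=P^{\otimes k}(L_\Gamma)_k$ for all $k\le N$, all linear maps $P:\R^d\to\R^e$ and all $c\in\R^e$.
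\item[\rm(M)] $L_{\Gamma\circ m}^{yx}=L_\Gamma^{\tilde m(y)\tilde m(x)}$ for every holomorphic automorphism $m$ of $D_+$ and every continuous $\tilde m:\R\to\R$ such that $e^{\II\tilde m(x)}=m(e^{\II x})$.
\item[\rm(C)] If $\Gamma^{(p)}\to\Gamma$ uniformly and $\sup_p\|\Gamma^{(p)}\|_\alpha<\infty$, then $L^{yx}_{\Gamma^{(p)}}\to L_\Gamma^{yx}$ for all $x,y$.
\end{itemize}
\end{defi}

Assume (A), and put $L(f_1,\ldots,f_n)=L_{(f_1,\ldots,f_n)}(12\ldots n)$. Applying (A) to $\xi\mapsto(\xi_{a_1},\ldots,\xi_{a_n})$ gives
$$L_\Gamma(a_1\ldots a_n)=L(\Gamma_{a_1},\ldots,\Gamma_{a_n}).$$
Applying it to a map which replaces two coordinates by a linear combination of them shows that $L(f_1,\ldots,f_n)$ is multilinear. By translation invariance it vanishes if one $f_j$ is constant. We extend it to complex functions by multilinearity. The Chen and shuffle relations, (M) and (C) remain valid, and the last condition now makes sense:
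\begin{itemize}
\item[(H)] {\em If $f_1\in\Ho_+$, then $y\mapsto L^{yx}(f_1,\ldots,f_n)$ is a function of $e^{\II y}$ which belongs to $\Ho_+$.}
\end{itemize}
By complex conjugation, (H) implies the same statement for $\Ho_-$. We regard $J$ as a lift by putting $t=e^{\II y}$ and $s=e^{\II x}$.

\begin{theo}\label{main}
\begin{enumerate}
\item The conformal lift $J$ is the unique lift satisfying {\rm(A), (M), (C)} and {\rm(H)}.
\item Every lift satisfying {\rm(A), (M)} and {\rm(C)} agrees with $J$ in degree $2$. So it equals $J$ if $\alpha>1/3$.
\item $J$ is also the unique lift which satisfies {\rm(A)} and {\rm(H)} and is given by the usual contour integrals on loops $\Gamma\in\Ho_+$.
\end{enumerate}
\end{theo}

That $J$ is a lift satisfying (A), (M), (H) and the condition in 3 follows from Theorem \ref{formula} and Proposition \ref{sym}. Under the hypothesis of (C), $\Gamma^{(p)}\to\Gamma$ in $C^{\alpha'}$ for $\alpha'<\alpha$. So (C) follows from Theorem \ref{formula} applied with $\alpha'$ and the same $N$.

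Uniqueness is proved in the next two subsections, by induction on the degree. Let $L$ be a lift satisfying (A) which agrees with $J$ in degrees $<n$, where $2\le n\le N$. Put
$$\Delta(f_1,\ldots,f_n)=L(f_1,\ldots,f_n)-J(f_1,\ldots,f_n).$$
By the Chen relation $\Delta^{yx}=\Delta^{y0}-\Delta^{x0}$, and $y\mapsto\Delta^{y0}$ is continuous.

\subsection{Action of the M\"obius group}

\begin{lemma}\label{mobius}
Assume that $L$ also satisfies {\rm(M)} and {\rm(C)}. Then $\Delta(f_1,\ldots,f_n)=0$ when all the $f_j$ belong to $\Ho_+$. If $n=2$, then $\Delta=0$.
\end{lemma}

\begin{proof}
The Fej\'er means of $f\in C^\alpha$ converge uniformly to $f$ with bounded H\"older norm, and they are polynomials in $z$ if $f\in\Ho_+$. By (C), it is enough to consider monomials $f_j=z^{k_j}$. Let $k=(k_1,\ldots,k_n)\in\mathbb Z^n$, $\sigma=\sum_jk_j$ and $F(y)=\Delta^{y0}(z^{k_1},\ldots,z^{k_n})$. By (M) for rotations, the distribution $F'$ satisfies $F'(\cdot+\theta)=e^{\II\sigma\theta}F'$ for all $\theta$. Hence
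$$F'(y)=c(k)\,e^{\II\sigma y}$$
for some constant $c(k)$, which is zero if one $k_j$ is zero. In particular $F$ is smooth.

The vector fields $v(x)\partial_x$ with $v=\cos$ or $v=\sin$ generate one-parameter groups $m_\tau$ of automorphisms of the disc. By (C), $\Delta^{yx}$ is a bounded multilinear form on $C^\alpha$, and $\tau\mapsto f_j\circ m_\tau$ is differentiable in $C^\alpha$. So (M) may be differentiated at $\tau=0$:
$$\sum_j\Delta^{yx}(f_1,\ldots,v\,\partial_xf_j,\ldots,f_n)=v(y)F'(y)-v(x)F'(x).$$
This is linear in $v$, so it holds for $v=e^{\pm\II x}$, for which $v\,\partial_xf_j=\II k_jz^{k_j\pm1}$. Differentiating in $y$, we obtain
\begin{equation}\label{rec}
(\sigma\pm1)\,c(k)=\sum_{j=1}^nk_j\;c(k_1,\ldots,k_j\pm1,\ldots,k_n).
\end{equation}

If all $k_j\ge1$, then $\sigma-1>0$. The relation with the minus sign gives $c(k)=0$ by induction on $\sigma$. This is the first assertion.

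Now let $n=2$, and put $c_{p,q}=c(p,-q)$ for $p,q\ge0$. For $p,q\ge1$, the relations \eqref{rec} read
\begin{align*}
p\,c_{p+1,q}&=(p-q+1)\,c_{p,q}+q\,c_{p,q-1},\\
q\,c_{p,q+1}&=(q-p+1)\,c_{p,q}+p\,c_{p-1,q}.
\end{align*}
As $c_{p,0}=c_{0,q}=0$, they determine all the $c_{p,q}$ from $c_{1,1}$, by induction on $p+q$. The function $\min(p,q)$ satisfies the first one, since $pq=(p-q+1)q+q(q-1)$ for $p\ge q$, and $p(p+1)=(p-q+1)p+qp$ for $p<q$. By symmetry it satisfies the second one. So
$$c_{p,q}=\min(p,q)\,c_{1,1},\qquad\Delta^{2\pi,0}(z^p,z^{-p})=2\pi p\,c_{1,1}.$$
But $\Delta^{2\pi,0}$ is bounded on $C^\alpha\times C^\alpha$, so the last quantity is $O(p^{2\alpha})$. As $2\alpha<1$, we get $c_{1,1}=0$. The remaining signs of $(k_1,k_2)$ follow by complex conjugation.
\end{proof}

{\bf Remark.} The solution $\min(p,q)$ has a meaning: $c_{p,q}=\II\min(p,q)$ is the difference between the usual integral and the rule \eqref{rule}. Both are M\"obius-equivariant on smooth loops, and only the second one extends continuously to $C^\alpha$.

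\subsection{Words containing both signs}

\begin{lemma}\label{mixed}
Assume that $L$ satisfies {\rm(H)}, and that $\Delta(f_1,\ldots,f_n)=0$ when all the $f_j$ belong to $\Ho_+$. Then $\Delta=0$.
\end{lemma}

\begin{proof}
By multilinearity and the Plemelj--Privalov decomposition, we may assume that each $f_j$ belongs to $\Ho_+$ or to $\Ho_-$. If they are all of the same type, we use the hypothesis or its conjugate. So let $f_a\in\Ho_+$ and $f_b\in\Ho_-$.

For a word $w=a_1\ldots a_n$ which is a permutation of $12\ldots n$, write $\Delta(w)=\Delta(f_{a_1},\ldots,f_{a_n})$. Both $L$ and $J$ satisfy the shuffle relations, and they agree in lower degrees. So the sum of $\Delta$ over the shuffles of two non-empty complementary words is zero. Let $w=vav'$ with $v$ non-empty. The shuffles of $v$ and $av'$ are $w$ itself and words in which $a$ stands further to the left. By induction on the position of $a$, $\Delta(12\ldots n)$ is a linear combination of values of $\Delta$ on words beginning with $a$. By (H), $y\mapsto\Delta^{yx}(12\ldots n)$ is a function of $e^{\II y}$ belonging to $\Ho_+$.

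The same argument with $b$ shows that it belongs to $\Ho_-$. So it is constant, and it vanishes at $y=x$.
\end{proof}

\noindent{\bf End of the proof of Theorem \ref{main}.} All lifts agree in degree $1$. Assertion 2 is the case $n=2$ of Lemma \ref{mobius}. Assertion 1 follows from Lemmas \ref{mobius} and \ref{mixed} by induction on $n$, and assertion 3 from Lemma \ref{mixed} alone.\hfill$\Box$

\medskip
{\bf Remark.} If $\alpha=1/N$, the results apply to every exponent in $(\frac1{N+1},\frac1N)$, and the lift of a given loop does not depend on that exponent.

\subsection{Optimality of the axioms}\label{ssopt}

\begin{prop}
If $\alpha<1/3$, there is a lift $L\ne J$ satisfying {\rm(A), (M)} and {\rm(C)}.
\end{prop}

\begin{proof}
Let $u:D_+\to\g_1$ be the harmonic extension of $\Gamma$, and $dA$ the area measure. Define a holomorphic function $T:D_+\to\g_3$, up to a constant, by
$$T'(z)=\frac1\pi\int_{D_+}\frac{(1-|w|^2)^2\,\big[[\partial u,\bar\partial u],\partial u\big](w)}{(1-z\bar w)^2}\,dA(w).$$
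By \eqref{deriv}, the numerator is at most $C\|\Gamma\|_\alpha^3(1-|w|)^{3\alpha-1}$. Integrating first over circles,
$$|T'(z)|\le C\|\Gamma\|_\alpha^3\int_0^1\frac{(1-r)^{3\alpha-1}}{1-r|z|}\,dr\le C'\|\Gamma\|_\alpha^3(1-|z|)^{3\alpha-1}.$$
The same bound holds with three different loops, and for every smaller exponent. So $\Gamma\mapsto T$ is a continuous cubic map from $C^{\alpha'}$ to $C^{3\alpha'}$ for all $0<\alpha'\le\alpha$. It commutes with affine maps of space.

When $\Gamma$ is replaced by $\Gamma\circ m$, the numerator $\phi$ becomes $(\phi\circ m)\,m'$, because $(1-|w|^2)|m'(w)|=1-|m(w)|^2$. Now $T'$ is the Bergman projection of $\phi$, and this projection commutes with $\phi\mapsto(\phi\circ m)m'$. So $T$ becomes $T\circ m$.

It follows that $L_\Gamma=J_{\Gamma+\mathrm{Re}\,T}$ satisfies (A), (M), (C). For $\Gamma=\zeta z+\bar\zeta\bar z$ with $\zeta=e_1-\II e_2$, one finds $T=\frac z3[[\zeta,\bar\zeta],\zeta]$, whose real part is not constant. So $L\ne J$ by Theorem \ref{param}.
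\end{proof}

Next, Proposition \ref{sym}.2 lists all Lipschitz time changes that commute with $J$.

\begin{prop}
Let $\varphi:\Sc\to\Sc$ be Lipschitz and non-constant. If $J_{\Gamma\circ\varphi}^{ts}=J_\Gamma^{\varphi(t)\varphi(s)}$ in degree $2$ for $\Gamma=(z,\bar z)$ and all $t,s$, then $\varphi$ or $\bar\varphi$ is a finite Blaschke product. Consequently, no lift satisfying {\rm(A)} and {\rm(C)} is equivariant under a group of orientation-preserving bi-Lipschitz maps strictly containing the automorphisms of the disc.
\end{prop}

\begin{proof}
Let $\Lambda$ be the operator $z^k\mapsto|k|z^k$. The formula for $I$ gives
$$\Lambda\big(I(f_1,f_2)-I(f_2,f_1)\big)=f_2\,\Lambda f_1-f_1\,\Lambda f_2$$
for monomials, both sides being $(|k|-|l|)z^{k+l}$. The identity extends to Lipschitz functions, in the sense of distributions, since their Fej\'er means converge in $C^\alpha$ and in $W^{1,2}$. Now $I(z,\bar z)$ and $I(\bar z,z)$ are constant. By the hypothesis and \eqref{level2}, so are $I(\varphi,\bar\varphi)$ and $I(\bar\varphi,\varphi)$. Hence $\bar\varphi\,\Lambda\varphi$ is real.

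This is the equation of half-harmonic maps, and we finish with the known Hopf differential argument, see \cite{MS}. Write $\Lambda\varphi=a+\bar b$ and $-\II\partial_x\varphi=a-\bar b$, where $a,b$ belong to the Hardy space $H^2$ and vanish at $0$. The first function is almost everywhere a real multiple of $\varphi$, and so is the second one because $|\varphi|=1$. The same then holds for $a$ and $\bar b$, so $ab$ is real on $\Sc$. As $ab\in H^1$ vanishes at $0$, it is zero, whence $a=0$ or $b=0$. So $\varphi$ or $\bar\varphi$ is a unimodular element of $\Ho_+$, that is, a finite Blaschke product. The last assertion follows from Theorem \ref{main}.2.
\end{proof}

\section{Application to paths on the line and fractional Brownian motion}

All the ingredients of \eqref{closed} are M\"obius-invariant, so the formula can be written on $\R$, with the two half-planes in place of $D_\pm$. It then converges for paths which are not loops. Let $0<\alpha\le\beta<1/N$, and for $\Gamma:\R\to\R^d$ put
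$$\rho(t,s)=|t-s|^\alpha(1+|t|+|s|)^{\beta-\alpha},\qquad\|\Gamma\|_{\alpha,\beta}=\sup_{t\ne s}\frac{|\Gamma(t)-\Gamma(s)|}{\rho(t,s)}.$$
For $\beta=\alpha$ this is the usual H\"older seminorm. If it is finite, define
$$\Gamma_\pm'(z)=\pm\frac1{2\pi\II}\int_\R\frac{\Gamma(u)\,du}{(u-z)^2},\qquad\pm\mathrm{Im}\,z>0.$$
Let $K_\pm^{ts}$ be the sum of the iterated integrals of $\Gamma_\pm'(z)dz$, of orders $1$ to $N$, along the polygonal line with vertices $s$, $s\pm\II|t-s|$, $t\pm\II|t-s|$, $t$. Define $J_\Gamma^{ts}$ by \eqref{closed}, the integral in \eqref{diamond} being taken over $\R$, and put $J_\Gamma^{ss}=1$.

\begin{theo}\label{line}
If $\|\Gamma\|_{\alpha,\beta}<\infty$, all these integrals converge absolutely, $J_\Gamma$ is a real rough path over $\Gamma$, and
$$|(J_\Gamma^{ts})_k|\le C\,\|\Gamma\|_{\alpha,\beta}^k\,\rho(t,s)^k,\qquad1\le k\le N.$$
The map $\Gamma\mapsto J_\Gamma$ is Lipschitz on bounded sets for these weighted norms. It commutes with affine maps of space and with the time changes $t\mapsto\lambda t+c$, $\lambda\ne0$.
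\end{theo}

\begin{proof}
We first prove the estimates. Subtracting $\Gamma(x)$ in the integral, for $z=x+\II y$,
$$|\Gamma_\pm'(z)|\le C\|\Gamma\|_{\alpha,\beta}\int_\R\frac{|r|^\alpha(1+|x|)^{\beta-\alpha}+|r|^\beta}{r^2+y^2}\,dr\le C'\|\Gamma\|_{\alpha,\beta}\,|y|^{\alpha-1}(1+|z|)^{\beta-\alpha}.$$
So the integral of $|\Gamma_\pm'(z)\,dz|$ along the polygonal line is at most $C\|\Gamma\|_{\alpha,\beta}\rho(t,s)$. This bounds $K_\pm$. It remains to replace \eqref{product} by
$$\int_\R\rho(t,u)^j\rho(u,s)^l\,|\omega_{ts}(u)|\le C\rho(t,s)^k,\qquad j,l\ge1,\quad k=j+l\le N.$$
Let $R=1+|t|+|s|$. For $|u|\le2R$ the weights are at most $CR^{k(\beta-\alpha)}$, and Lemma \ref{cauchy}.2 applies. The region $|u|>2R$ contributes at most
$$C|t-s|\int_{2R}^\infty r^{k\beta-2}dr\le C'|t-s|R^{k\beta-1}\le C'\rho(t,s)^k,$$
because $|t-s|\le R$ and $k\alpha\le k\beta<1$. All these bounds are multilinear in $\Gamma$, which gives the Lipschitz property.

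We turn to the algebraic assertions. Suppose first that $\Gamma$ has compact support, and let $\kappa$ be a M\"obius map from $D_+$ onto the upper half-plane. Then $\Gamma\circ\kappa$ is an $\alpha$-H\"older loop. The invariance of $\omega_{ts}$, which also holds for $t,s$ off the contour, shows that $\kappa$ carries the increments of the Cauchy integrals, the kernels $K_\pm$ and the product $\diamond$ of the circle to those of the line. Hence $J_\Gamma^{\kappa(t)\kappa(s)}=J_{\Gamma\circ\kappa}^{ts}$, and the assertions follow from section 2.

In general we may assume $\Gamma(0)=0$. Let $\chi$ be smooth, with values in $[0,1]$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. Put $\chi_R=\chi(\cdot/R)$ for $R\ge1$. For $|s|\le|t|$, the quantity $|\chi_R(t)-\chi_R(s)|\,|\Gamma(s)|$ vanishes unless $|s|\le2R$ and $|t|\ge R$. In that case it is at most
$$C\|\Gamma\|_{\alpha,\beta}(|t-s|/R)^\alpha R^\beta\le C\|\Gamma\|_{\alpha,\beta}\,\rho(t,s).$$
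So $\|\chi_R\Gamma\|_{\alpha,\beta}$ is bounded uniformly in $R$. As $\Gamma-\chi_R\Gamma$ vanishes on $[-R,R]$, we get $\|\Gamma-\chi_R\Gamma\|_{\alpha,\beta'}=O(R^{\beta-\beta'})$ for $\beta<\beta'<1/N$. By the Lipschitz property for $(\alpha,\beta')$, $J^{ts}_{\chi_R\Gamma}\to J_\Gamma^{ts}$. The same holds after an affine change of space or time, as these act boundedly for $\|\cdot\|_{\alpha,\beta'}$. So all the identities pass to the limit.
\end{proof}

A path on $[0,T]$ is lifted by extending it by constants. This applies to fractional Brownian motion on $[0,T]$ with any Hurst index, including the range $H\le1/4$ where piecewise linear approximation fails \cite{CQ}. On the whole line, the lift also keeps the symmetries of the process.

\begin{cor}
Let $B$ be a two-sided $d$-dimensional fractional Brownian motion of index $H<1/2$, where $1/H$ is not an integer. Let $N=\lfloor1/H\rfloor$ and $\frac1{N+1}<\alpha<H$. Then $J_B$ is almost surely an $\alpha$-H\"older rough path over $B$. Its law is invariant under orthogonal maps of $\R^d$. For all $\lambda\ne0$ and $c\in\R$,
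$$\big((J_B^{\lambda t+c,\lambda s+c})_k\big)_{k,t,s}\ \overset{\rm law}{=}\ \big(|\lambda|^{kH}(J_B^{ts})_k\big)_{k,t,s},$$
so it is stationary, self-similar and reversible. Moreover $\|(J_B^{ts})_k\|_{L^p}\le C\,p^{k/2}|t-s|^{kH}$ for all $p\ge1$.
\end{cor}

\begin{proof}
Choose $H<\beta<1/N$. By scaling, the $\alpha$-H\"older seminorm of $B$ on $[-2^j,2^j]$ has expectation $C2^{j(H-\alpha)}$. Hence $\mathbb E\|B\|_{\alpha,\beta}\le C'\sum_{j\ge0}2^{j(H-\beta)}<\infty$. By Fernique's theorem, the $L^p$ norm of $\|B\|_{\alpha,\beta}$ is $O(\sqrt p)$. Theorem \ref{line} applies, and it transfers the invariances of the increments of $B$ to $J_B$. It gives the moment bound for $(t,s)=(1,0)$, and the general case follows by scaling.
\end{proof}

When $1/H$ is an integer, our bound on the top degree diverges logarithmically at infinity, and we claim no self-similar lift on the whole line. See \cite{Xu} for a different lift in that case.

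Let us finally compare with \cite{FU}. There, multiplicativity is obtained by passing from words to trees, on which a character may be prescribed freely, and the choice of these values is left open. Here it is obtained by working inside the group of characters from the start. The holomorphic integrals need no regularization, and the factorization \eqref{glue} determines all the mixed ones. Combined with Lyons' continuity theorem, this gives a distinguished meaning to equations $dy=\sum_aV_a(y)\,d\Gamma_a$ with smooth vector fields, for every H\"older path $\Gamma$, however small its exponent.

\end{document}
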